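# Renormalons in compactified spaces: permanence without boundaries, and a new leading pole at a Dirichlet wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Borel singularities of the bubble chain of four-dimensional quartic scalar theory without approximating the bubble or the propagator. The analysis holds on every space of bounded geometry without boundary, for any twist or bounded background gauge field. It includes all the ring diagrams that form the $1/N$ correction to the effective action. Their Borel transform is meromorphic, and on the positive axis its poles are exactly the integers. We compute the leading Laurent coefficient at each pole and find it independent of size, topology and twist. Earlier approximate results on tori are thereby made exact, and in several respects corrected. Permanence fails when the space has a boundary. Between two Dirichlet walls, at any separation and mass, the chain has a new renormalon at half the distance of the first bulk one. We obtain its residue in closed form.

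## I. Introduction

Perturbative series in field theory usually diverge, and the singularities of their Borel transforms measure the divergence. Renormalons are the singularities produced by very large or very small loop momenta [1,2]. When one lies on the positive axis, the Borel integral is ambiguous by a power of the nonperturbative scale.

Compactification has been proposed as a way to control this ambiguity [3]. Infrared renormalons can indeed move or disappear on a circle [4]. Ultraviolet renormalons should be more robust, since Parisi's argument associates them with local operators [5]. That argument does not by itself say whether a given pole is present in a given geometry, or what its order is.

The explicit calculations for the $\phi^4$ bubble chain disagree with each other. Loewe and Valenzuela [6] found poles at temperature-independent positions and conjectured that this holds for correlation functions in general. Ref. [7] reported poles that move with the temperature, and none at high temperature. Loewe and Zamora [8] found fixed poles at all temperatures in weak external fields, but no renormalons in a strong magnetic field.

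The closest work to ours is that of Cavalcanti [9], on $\mathbb R^{4-d}\times T^d$ with twisted boundary conditions. It finds simple poles at all positive integers for finite size, only two poles at infinite size, and cancellations for antiperiodic conditions. All of Refs. [6–9] replace the bubble by an asymptotic form. Ref. [9] warns that such replacements can change the poles, and asks when renormalons are independent of size effects.

In this work we keep the diagrams exact and obtain three things.

1. Permanence holds on general curved spaces without boundary, for the chain and for rings with any number of external legs. No such compactification removes any renormalon of the rings, even at zero mass.
2. On tori we find the exact order of each pole of the chain. At the integer $j$ it is $j+2$, and for the subtracted quantity of Ref. [9] it is $j-1$.
3. A Dirichlet wall creates a renormalon at $1/2$, so that the $k$-th coefficient grows as $2^kk!$. To our knowledge this singularity has not been reported.

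Like Refs. [6–9], we treat specified families of diagrams. We make no claim about the sum of all diagrams.

Section II defines the diagrams and collects the tools. Section III analyses the bubble-link. The poles are found in Sec. IV for general spaces and in Sec. V for tori. Sections VI and VII treat one and two walls. Section VIII compares with earlier approximations, and Sec. IX concludes.

## II. Chains and rings: a short review

Let $X$ be a complete Riemannian four-manifold without boundary. We assume bounded geometry: the injectivity radius is positive, and the curvature and all its covariant derivatives are bounded. This covers $\mathbb R^{4-d}\times K$ for every closed $d$-dimensional manifold $K$.

The field has $N$ real components. It is coupled to a fixed $O(N)$ connection whose curvature is bounded in the same sense. Flat connections describe twisted boundary conditions, and constant magnetic fields of any strength are also allowed. The action is

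$$
\int_X\Big[\tfrac12\,\phi\cdot P\phi+\frac{g}{8N}(\phi^2)^2\Big],\qquad P=\nabla^*\nabla+\sigma(x). \tag{1}
$$

Here $\sigma$ is bounded with all its derivatives, for example $\sigma=M^2$. We assume that $P$ is bounded below by a positive constant. We write $G=P^{-1}$ and

$$
m^2(x)=\sigma(x)-\mathcal R(x)/6,\qquad \kappa_0=g/(32\pi^2),
$$

where $\mathcal R$ is the scalar curvature.

The bubble-link is the operator $A$ with kernel

$$
A(x,y)=-\frac{16\pi^2}{N}\operatorname{tr}\,[G(x,y)G(y,x)],\qquad x\ne y. \tag{2}
$$

It is renormalized at a scale $\mu$ in Sec. III. The self-energy chain with $k$ bubbles is $\kappa_0^k\,G(x,y)A^k(y,x)$, called $-\mathcal T_k/g$ in Ref. [9]. The Borel transform replaces $\kappa_0^k$ by $t^k/k!$, so our $t$ is the $\kappa_0u$ of that reference. Acting on a field $f$, the transformed chain is

$$
(\Sigma(t)f)(x)=\int_X G(x,y)f(y)\,e^{tA}(y,x)\,dy=[G\,f\,e^{tA}](x,x). \tag{3}
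$$

More legs are included through a background $\varphi=4\pi\phi/\sqrt N$. Both $f$ and $\varphi$ are taken bounded with all derivatives. Set

$$
A_\varphi(x,y)=A(x,y)-2\,\varphi(x)\cdot G(x,y)\varphi(y).
$$

At fixed auxiliary field $\sigma$, the complete $1/N$ correction to the effective action is the sum of rings $\Gamma_1=\frac12\operatorname{Tr}\ln(1-\kappa_0A_\varphi)$ [10]. Since $-2\kappa_0\,\partial\Gamma_1/\partial\kappa_0=\sum_{k\geq1}\kappa_0^k\operatorname{Tr}A_\varphi^k$, we study

$$
Z(t;x)=e^{tA_\varphi}(x,x)=\sum_{b\ge0}Z_b(t;x). \tag{4}
$$

The term $Z_b$ has degree $2b$ in $\varphi$ and generates the $2b$-point function. We set $\mu=1$ in derivations and restore it in results.

### Symbols

Let $\Delta\ge0$ be the scalar Laplacian and $Q=\Delta+1$. Let $H^a$ be the Sobolev space with norm $\|Q^{a/2}f\|$. An operator is *smoothing* if it is bounded from $H^{-a}$ to $H^a$ for every $a$.

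We write $E\in\mathcal C^{\nu,q}$ if $E$ is a smoothing operator plus a pseudodifferential operator supported near the diagonal whose symbol satisfies, uniformly over normal charts,

$$
e(x,\xi)\sim\sum_{n\ge0}\sum_{l=0}^{q}e_{n,l}(x,\xi)\ln^l|\xi|^2,\qquad e_{n,l}(x,-\xi)=(-1)^ne_{n,l}(x,\xi). \tag{5}
$$

Here $e_{n,l}$ is homogeneous of degree $\nu-n$ in $\xi$. We call $e_{0,q}$ the top coefficient. The calculus of such symbols is developed by Lesch [11], and the parity condition follows Kontsevich and Vishik [12]. We use three standard facts [11,13,14].

- An element of $\mathcal C^{\nu,q}$ maps $H^a$ to $H^{a-\operatorname{Re}\nu-\epsilon}$ for every $\epsilon>0$.
- Symbols compose as $\sum_\alpha\partial_\xi^\alpha e\,(-i\partial_x)^\alpha e'/\alpha!$. Hence $\nu$ and $q$ add and top coefficients multiply. Parity is preserved, because each $\partial_\xi$ raises $n$ by one and reverses the parity.
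- $Q^t$ is an entire family in $\mathcal C^{2t,0}$ with top coefficient $|\xi|^{2t}$. Its homogeneous terms are sums of polynomials in $\xi$ and $t$ times $|\xi|^{2t-2i}$, with $i$ an integer. Likewise $G\in\mathcal C^{-2,0}$, with top coefficient $|\xi|^{-2}$.

Let $E(t)\in\mathcal C^{2t-2k,q}$ be a holomorphic family, with $k$ an integer. Its coincidence value is $\int e\,d^4\xi/(2\pi)^4$. To continue it in $t$, subtract finitely many terms of (5) for $|\xi|>1$ and integrate them explicitly. The result is independent of the chart [11,12]. With $s=|\xi|^2$, and $\langle\cdot\rangle$ the average over the unit sphere, the term $(n,l)$ gives

$$
\frac{\langle e_{n,l}\rangle}{16\pi^2}\int_1^\infty ds\,s^{1+t-k-n/2}\ln^ls=\frac{1}{16\pi^2}\,\frac{l!\,\langle e_{n,l}\rangle}{(k+n/2-2-t)^{l+1}}. \tag{6}
$$

The average vanishes for odd $n$. Thus $E(t;x,x)$ is meromorphic with poles only at integers. Away from the poles it is bounded uniformly in $x$.

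## III. The exact bubble-link

Let $\rho$ be the squared geodesic distance. Integrating the heat-kernel expansion [15] gives the Hadamard form near the diagonal,

$$
G=\frac1{4\pi^2}\Big(\frac{v\,\Pi}{\rho}+\frac V4\ln\rho\Big)+W,\qquad v=1+O(\rho),\quad V(x,x)=m^2(x). \tag{7}
$$

Here $\Pi$ is parallel transport, $v^2$ is the Van Vleck determinant, and $V$ and $W$ are smooth. The Taylor coefficients of $v$, $\Pi$ and $V$ are local. Size, topology and twist enter only through $W$.

The same expansion shows that the off-diagonal kernel of $\ln Q$, namely $-\int_0^\infty e^{-sQ}ds/s$, equals $-v/(\pi^2\rho^2)$ plus smooth multiples of $1/\rho$ and $\ln\rho$. Subtracting it from (2) leaves

$$
R(x,y)=\frac{F_1}{\rho^2}+\frac{F_2+F_3\ln\rho}{\rho}+F_4\ln^2\rho . \tag{8}
$$

The $F_i$ are smooth, with $F_1=(v-v^2)/\pi^2=O(\rho)$ and $F_3(x,x)=-m^2/(2\pi^2)$.

This kernel is locally integrable, so we define the renormalized link by $A=\ln Q+R$. It is the unique extension of (2) whose symbol is $\ln(|\xi|^2/\mu^2)+o(1)$. The zero-momentum subtraction of the bubble in Ref. [9] corresponds to $\mu=eM$.

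Away from the diagonal $R$ is smoothing. Indeed, the rows and columns of $G$ and of its derivatives are uniformly square integrable there. Those of (2) are therefore uniformly integrable, and Schur's test applies.

Near the diagonal, expand (8) in the coordinate difference $w$. Each term is a monomial times $|w|^{-2i}$, of total degree $n-2\ge-2$ and parity $(-1)^n$, times a power of $\ln|w|^2$. Squared logarithms multiply only polynomials.

The Fourier transform of a locally integrable homogeneous function is homogeneous, and that of a polynomial vanishes for $\xi\ne0$. The symbol of $R$ therefore has at most one logarithm, and it has the parity required in (5). At $n=0$ the logarithm comes only from $|w|^{-2}\ln|w|^2$, whose transform is $-4\pi^2|\xi|^{-2}(\ln|\xi|^2+\text{const})$.

Writing $R_\varphi=-2\varphi\cdot G\varphi$, we have obtained

$$
A_\varphi=\ln Q+R+R_\varphi,\qquad
\begin{cases}
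R\in\mathcal C^{-2,1},&\text{top coefficient }\ 2m^2/|\xi|^2,\\
R_\varphi\in\mathcal C^{-2,0},&\text{top coefficient }-2\varphi^2/|\xi|^2 .
\end{cases} \tag{9}
$$

Neither top coefficient involves $W$.

## IV. Renormalon poles: spaces without boundary

Put $Y=R+R_\varphi$, a bounded symmetric operator. For $\operatorname{Re}t\le0$ the Dyson expansion reads

$$
e^{tA_\varphi}=\sum_{k\ge0}t^k\int Q^{s_0t}\,Y\,Q^{s_1t}\cdots Y\,Q^{s_kt}\,ds . \tag{10}
$$

The integral is over the simplex $s_i\ge0$, $\sum s_i=1$, which has volume $1/k!$.

**The tail of the series is regular.** Let $t$ range over any disc $|t|<T$, and choose an integer $k_0\ge12+4T$. Each factor $Q^{s_it}$ is an isometry between Sobolev spaces, and together they lower the index by $2\operatorname{Re}t$. Each factor $Y$ gains at least half a derivative.

For $k\ge k_0$, use this gain in $k_0$ of the factors and only boundedness in the others. All intermediate indices then lie in an interval independent of $k$. Hence the $k$-th term maps $H^{-3}$ to $H^3$ with norm at most $C^k/k!$. Delta functions are uniformly bounded in $H^{-3}$, so the terms with $k\ge k_0$ sum to a coincidence value that is holomorphic in the disc.

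**The remaining terms give the poles.** A term with $a$ factors $R$ and $b$ factors $R_\varphi$ is an entire family in $\mathcal C^{2t-2a-2b,\,a}$. The $\binom{a+b}{a}$ orderings together have top coefficient

$$
\frac{(2tm^2)^a(-2t\varphi^2)^b}{a!\,b!}\,|\xi|^{2t-2a-2b}. \tag{11}
$$

By (6), the component $(n,l)$ contributes to a pole at $t=j$ only if $a+b+n/2=j+2$. Its order is at most $l+1\le a+1$. At fixed $b$, the order $j+3-b$ is therefore reached only by $n=0$ and $l=a=j+2-b$, which is the single term (11). Nothing else can cancel it.

For the chain (3), the additional factor $G$ lowers the degree by two. The same count selects $a=j+1$.

**Ordinary divergences.** The poles at $t=-2,-1,0$ correspond to the quartic, quadratic and logarithmic divergences. To see this, cut the symbol integral off at $|\xi|=\Lambda$. The result is entire in $t$ and generates the cutoff diagrams. It differs from the continued value by the tails $\int_{\Lambda^2}^\infty$ of (6), up to terms that vanish as $\Lambda\to\infty$ for small $|t|$.

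Expand in $t$ and drop the powers of $\Lambda$ and $\ln\Lambda$. What remains is the continued value minus its polar part at $t=0$, up to a polynomial in $t$. We use this minimal subtraction, which changes no pole at $t\neq0$. For $b\ge3$ the integrals converge and no subtraction is needed.

> **Result 1.** On every space of Sec. II, $Z$, $Z_b$ and $\Sigma$ are meromorphic in $t\in\mathbb C$, with poles only at integers $j\ge-2$. For $j\ge1$ and $0\le b\le j+2$,
> $$Z_b(t;x)=\frac{(2j)^{j+2}}{16\pi^2\mu^{2j}}\,\frac{(m^2)^{j+2-b}\,(-\varphi^2)^b}{b!\,(j-t)^{j+3-b}}+O\big((j-t)^{b-j-2}\big), \tag{12}$$
> while $Z_b$ is regular at $j$ for $b>j+2$. For the chain,
> $$(\Sigma(t)f)(x)=\frac{(2j\,m^2)^{j+1}}{16\pi^2\mu^{2j}}\,\frac{f(x)}{(j-t)^{j+2}}+O\big((j-t)^{-j-1}\big). \tag{13}$$
> Size, topology and twist affect only the lower terms of each polar part, through finitely many Taylor coefficients of $W$ at $(x,x)$.

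The last statement holds because each polar part involves finitely many terms of the symbols in (9).

For $b=j+2$ the pole (12) is simple, and its residue does not even depend on $m^2$. Every positive integer is thus a pole of the ring sum, as a functional of $\varphi$, in every geometry. For example, the six-point rings satisfy

$$
A_\varphi^k(x,x)\big|_{\varphi^6}=-\frac{(\varphi^2)^3}{12\pi^2\mu^2}\,k!+O(k\,2^{-k}k!) .
$$

As a check, take $\mathbb R^4$ with zero mass and constant $\varphi$. The momentum integral can be done directly and gives $Z=(2t\varphi^2)^{2+t}\,\Gamma(-2-t)/(16\pi^2)$. Its residues agree with (12).

## V. Renormalon poles: $d$ periodic dimensions

We now take the setting of Ref. [9]: $X=\mathbb R^{4-d}\times T^d$, with lengths $L_i$, phases $e^{i\pi\theta_i}$ and $\sigma=M^2>0$. In momentum space, $\Sigma(t;p)$ is the sum-integral over $\ell$ of $e^{tA(\ell)}/[(p-\ell)^2+M^2]$. By (6), its polar parts follow from expanding at large $s=\ell^2$ and integrating over $\mathbb R^4$. They are polynomials in $p$.

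Let the subscript $\infty$ denote quantities on $\mathbb R^4$. The images of the propagator enter through the even function

$$
w(x)=16\pi^2\sum_{n\in\mathbb Z^d\setminus\{0\}}\cos(\pi n\cdot\theta)\,G_\infty(x+nL),
$$

where $nL=(n_1L_1,\dots,n_dL_d)$. Its value at the origin is

$$
w_0=4M\sum_{n\neq0}\cos(\pi n\cdot\theta)\,\frac{K_1(M|nL|)}{|nL|}.
$$

Near the diagonal, the kernel (2) is $A_\infty-2G_\infty w$ plus a smooth function. Therefore

$$
A(\ell)\sim A_\infty(\ell)-2\,w(i\partial_\ell)\frac1{s+M^2}, \tag{14}
$$

$$
A_\infty(\ell)=\ln\frac s{\mu^2}+\frac{2M^2}{s}\Big(\ln\frac s{M^2}+1\Big)+O(s^{-2}\ln s).
$$

The anisotropic terms of (14) start at order $s^{-2}$ and contain no logarithm.

Odd powers of $p$ drop out by parity. For $n\ge1$, the part of the propagator of degree $2n$ in $p$ is

$$
(p^2)^n\Big[C^{(1)}_{2n}\,s^{-n-1}-M^2C^{(2)}_{2n}\,s^{-n-2}+O(s^{-n-3})\Big], \tag{15}
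$$

where the Gegenbauer polynomials have argument $p\cdot\ell/(|p||\ell|)$. The $C^{(1)}_i$ are orthonormal on $S^3$, and $C^{(2)}_{2n}=\sum_iC^{(1)}_iC^{(1)}_{2n-i}$. So $\langle C^{(1)}_{2n}\rangle=0$ and $\langle C^{(2)}_{2n}\rangle=1$.

A pole at $j$ requires the total power $s^{t-j-2}$, and each logarithm in $e^{tA}$ costs at least $1/s$. The first term of (15) survives the angular average only together with an anisotropic term of (14). It can therefore carry at most $j-n-1$ logarithms, as can the terms omitted in (15). The second term carries $j-n$ logarithms, with coefficient $(2tM^2)^{j-n}/(j-n)!$. Equation (6) now gives the following.

> **Result 2.** For all $d$, $L_i$ and $\theta_i$, including $d=0$, the chain has a pole of order exactly $j+2$ at each integer $j\ge1$. For $1\le n\le j$, the terms of degree $2n$ in $p$ in its polar part begin with
> $$-\frac{M^2(p^2)^n\,(2jM^2)^{j-n}}{16\pi^2\mu^{2j}\,(j-t)^{j-n+1}}. \tag{16}$$
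> There are no such terms for $n>j$.

The subtracted quantity of Ref. [9] is the term $n=2$. It is regular at $t=1$ and has a pole of order exactly $j-1$ at each $j\ge2$. No mass or wave-function counterterm can remove these poles.

The size dependence of the lower terms is also explicit. In the angular average of the integrand, the $w$-dependent coefficient of $s^{t-3}$ is

$$
2t^2w_0^2-4t^2M^2w_0\ln(s/M^2)+4t(1-t)M^2w_0 .
$$

Hence, near $t=1$,

$$
\Sigma-\Sigma_\infty=\frac{t^2(M/\mu)^{2t}}{8\pi^2M^2}\Big[\frac{w_0^2}{1-t}-\frac{2M^2w_0}{(1-t)^2}\Big]+\text{regular}. \tag{17}
$$

For $d=1$ and $0\le\theta\le1$, we have $L^2w_0\to\frac{2\pi^2}{3}(2-6\theta+3\theta^2)$ as $L\to0$. The residue thus grows as $L^{-4}$ for both periodic and antiperiodic conditions.

## VI. Renormalon poles: one wall

Result 1 assumes that there is no boundary. To test this assumption, consider a massless field on the half-space $z>0$, vanishing at $z=0$. We mark half-space quantities with a subscript $+$.

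Let $z$ and $z'$ be the heights of $x$ and $y$. Put $r=|x-y|$ and $\bar r=|\bar x-y|$, where $\bar x$ is the mirror image of $x$. Then

$$
G_+=\frac1{4\pi^2}\Big(\frac1{r^2}-\frac1{\bar r^2}\Big)=\frac{zz'}{\pi^2r^2\bar r^2}.
$$

Half-space bubbles were diagonalized in the study of large-$N$ surface critical behavior [16]. Here we need the exponential of the renormalized bubble.

Consider $\mathcal H=\Delta+2/z^2$. Its heat kernel involves the elementary Bessel function $I_{3/2}$. With $k_s(r)=(4\pi s)^{-2}e^{-r^2/4s}$, it is

$$
e^{-s\mathcal H}(x,y)=k_s(r)+k_s(\bar r)-\frac{2s}{zz'}\,[k_s(r)-k_s(\bar r)] .
$$

A Mellin transform gives

$$
\mathcal H^t(x,y)=\gamma(t)\Big[r^{-4-2t}+\bar r^{-4-2t}-\frac{r^{-2-2t}-\bar r^{-2-2t}}{2(1+t)zz'}\Big],\qquad \gamma(t)=\frac{4^t\,\Gamma(2+t)}{\pi^2\,\Gamma(-t)}. \tag{18}
$$

Off the diagonal, the derivative at $t=0$ is $-\pi^{-2}(r^{-2}-\bar r^{-2})^2=-16\pi^2G_+^2$. Moreover, the symbol of $\ln\mathcal H$ is $\ln|\xi|^2+o(1)$. On test functions supported in $z>0$ we therefore have

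$$
A_+=\ln(\Delta+2/z^2). \tag{19}
$$

Section VII shows that $A_+$ is essentially self-adjoint on these functions, so $e^{tA_+}=\mathcal H^t$.

Multiplying (18) by $G_+$ gives $\Sigma_+=F(r,\bar r)-F(\bar r,r)$, where

$$
F(r,\bar r)=\frac{\gamma(t)}{4\pi^2}\Big[r^{-6-2t}-\frac{3+t}{1+t}\,r^{-4-2t}\,\bar r^{-2}\Big]. \tag{20}
$$

If $f$ is extended as an odd function of $z$, then $\Sigma_+f=\int_{\mathbb R^4}Ff\,d^4y$.

Take $f=z$ and noninteger $t$ with $\operatorname{Re}t>-1/2$, and put $\eta=y-x$. The first term of (20) gives zero by homogeneity. The second is a Newtonian potential evaluated at the mirror point, where $\eta_z=-2z$ and $|\eta|=2z$. It follows from

$$
\Delta^{-1}\big[(z+\eta_z)|\eta|^{-4-2t}\big]=\frac{|\eta|^{-2-2t}}{4(1+t)}\Big[-\frac zt+\frac{\eta_z}{1-t}\Big].
$$

We obtain

$$
\Sigma_+(t)\,z=c(t)\,z^{-1-2t},\qquad c(t)=-\frac{(3+t)\,\Gamma(1+t)}{16\pi^2\,\Gamma(2-t)}. \tag{21}
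$$

The second external leg supplies another factor $z$. The integral over the height then diverges at $t=1/2$, where $c(1/2)=-7/(32\pi^2)\neq0$.

A momentum-space calculation checks this value and gives the higher poles. Let $f(z)$ be real, smooth, odd and compactly supported, and consider $\int_0^\infty f\,\Sigma_+f\,dz$. The first term of (20) has Fourier transform $-(p^2)^{1+t}/[16\pi^2(1+t)(2+t)]$, which has no positive poles. For $-3/2<\operatorname{Re}t<-1$, the second contributes

$$
-\frac{3+t}{2(1+t)}\int\frac{da\,db}{(2\pi)^2}\,\overline{\tilde f(a+b)}\,\tilde f(a-b)\int\frac{d^3\ell}{(2\pi)^3}\frac{(\ell^2+a^2)^t}{\ell^2+b^2}. \tag{22}
$$

The loop integral is now three-dimensional. Its polar part at $t=n-\frac12$ is

$$
\frac{1}{2\pi^2(2n-1-2t)}\sum_{i=0}^n\binom{n-1/2}{i}a^{2i}(-b^2)^{n-i}.
$$

Because $f$ is odd, (22) selects the part of this polynomial that is antisymmetric in $a\leftrightarrow b$. For $n\ge1$ that part is nonzero, since $0<\binom{n-1/2}{n}<1$. The residue at every positive half-integer is thus a nonzero quadratic form in the derivatives of $f$ at the wall.

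For $n=1$ the antisymmetric part is $\frac34(a^2-b^2)$. The pole is then $-7f'(0)^2/[32\pi^2(1-2t)]$, in agreement with (21).

## VII. Renormalon poles: two walls

We now compactify one direction on an interval. Let $X=\mathbb R^3\times(0,L)$, with Dirichlet conditions and any mass $M\ge0$. For a real smooth $f(z)$ vanishing at both ends, define

$$
S(t)=\int_0^Lf\,\Sigma(t)f\,dz .
$$

We compare this problem with the half-space. As in boundary conformal field theory [17], a Weyl transformation sends the walls to infinity.

**Change of metric.** Let $h(z)>0$ be smooth, and equal to the distance to the nearer wall whenever that distance is below $L/3$. The metric $h^{-2}dx^2$ is complete and has bounded geometry. We mark its quantities with a hat, and all symbol classes below refer to it.

The kernel $\hat G=h_xh_yG$ inverts $h^3Ph^{-1}=\hat\Delta+\hat{\mathcal R}/6+h^2M^2$. This operator has a positive lower bound by Hardy's inequality, so Sec. III applies to it. Under the unitary map $f\mapsto h^2f$ the link becomes

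$$
A=\hat A-2\ln h . \tag{23}
$$

Indeed, the two sides have the same off-diagonal kernel, and their symbols agree up to $o(1)$. The same construction applies to the half-space with $h=z$, as does the discussion of $e^{tA}$ below.

**Kernel estimates.** Put $\varrho^2=|x-y|^2+h_xh_y$ and $\omega=h_xh_y/\varrho^2$. Let $\chi(z)$ be a smooth cutoff, equal to one near $z=0$ and supported in $z<L/3$. It maps functions on the slab to functions on the half-space. Outside a fixed neighborhood of the diagonal in the new metric,

$$
|\hat G|,\ |\hat G_+|\le C\omega^2,\qquad |\chi_x\hat G-\hat G_+\chi_y|\le C\omega^2\min(1,\varrho). \tag{24}
$$

The first bound follows from the maximum principle, $0\le G\le G_+$, applied for either wall. For points near opposite walls one also uses the boundary gradient estimate in one variable.

The second bound needs checking only when both points are near $z=0$ and $\varrho$ is small. There the direct term and its first image give

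$$
\int_{r^2}^{\bar r^2}\frac{d\rho}{4\pi^2\rho^2}\,[1+O(M^2\rho)]=G_+\,[1+O(\bar r^2)] .
$$

The rest of $G$ is smooth and vanishes when $z=0$ or $z'=0$, so it is $O(zz')$. Since $\bar r$ is comparable to $\varrho$, this proves (24).

Interior elliptic estimates extend (24) to all derivatives in the new metric. Near the wall the two operators differ only by $h^2M^2$, so the same estimates show that their coefficients in (7) differ by $O(h)$, with all derivatives. The links obey (24) with $\omega^4$ in place of $\omega^2$.

The kernel $\omega^\alpha(h_x/h_y)^\tau$ is bounded on $L^2$ for $|\operatorname{Re}\tau|<\alpha-3/2$. To see this, apply Schur's test with weight $h^{3/2}$. After integrating along the wall and setting $u=h_y/h_x$, the test reduces to the convergence of

$$
\int_0^\infty u^{\alpha-5/2\pm\operatorname{Re}\tau}(1+u)^{3-2\alpha}\,du .
$$

A kernel that obeys such a bound together with all its derivatives is smoothing.

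Define $\hat A(\tau)=h^\tau\hat Ah^{-\tau}$. Taking $\alpha=4$, we find that $\hat A(\tau)-\ln\hat Q$ is a holomorphic family in $\mathcal C^{0,1}$ for $|\operatorname{Re}\tau|<5/2$. Its $n=0$ term vanishes, so it gains half a derivative.

Now fix $0<\delta<1/2$ and use $\min(1,\varrho)\le(h_xh_y/\omega)^{\delta/2}$. The same test gives

$$
h^{-\delta}\hat G_+h^\delta,\ \ h^{-\delta}(\chi\hat G-\hat G_+\chi)\in\mathcal C^{-2,0},\qquad h^{-\delta}\big[\chi\hat A(\tau)-\hat A_+(\tau)\chi\big]\in\mathcal C^{0,1}, \tag{25}
$$

the last for $-2<\operatorname{Re}\tau<5/2$.

**The exponential.** For $\tau$ and $\tau'$ in the strip $|\operatorname{Re}\tau|<5/2$, solve

$$
\partial_\tau U(\tau,\tau')=\tfrac12\hat A(\tau)\,U(\tau,\tau'),\qquad U(\tau',\tau')=1
$$

by the ordered Dyson series around $\hat Q^{(\tau-\tau')/2}$. The estimate of Sec. IV applies unchanged, and iteration gives uniqueness on $H^\infty=\bigcap_aH^a$.

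Thus $U$ is a finite sum of holomorphic families in the classes $\mathcal C^{\tau-\tau',q}$, plus a remainder that gains as many derivatives as we wish. We call such families *admissible*. Products of admissible families are admissible, and (6) applies to them.

Uniqueness gives, for imaginary $\kappa$,

$$
h^\kappa U(\tau,\tau')h^{-\kappa}=U(\tau+\kappa,\tau'+\kappa). \tag{26}
$$

By analyticity of the kernels, this holds whenever all arguments lie in the strip.

For imaginary $t$, the operators $h^{-2t}U(2t,0)$ are unitary. By (26) they form a group, and they preserve the space of functions $\psi$ with $h^\kappa\psi\in H^\infty$ for all $|\kappa|<1$. On this space the generator is (23), and test functions are dense in its graph norm.

The generator of a unitary group is essentially self-adjoint on any dense invariant subspace of its domain [18]. Hence $A$ is essentially self-adjoint on test functions, and

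$$
e^{tA}=h^{-t}\,U(t,-t)\,h^{-t}. \tag{27}
$$

As an identity of kernels, this extends analytically to $|\operatorname{Re}t|<5/2$.

**The chain.** Write $f=h\beta$, so that $\beta$ is smooth and $\beta(0)=f'(0)$. Equations (3), (26) and (27) give

$$
(\Sigma f)(x)=h^{\kappa-3-t}\,\big[\hat G\,h^{2-t-\kappa}\beta\,U(\kappa+t,\kappa-t)\big](x,x). \tag{28}
$$

With $\kappa=1$, this shows that $S$ is meromorphic for $-3/2<\operatorname{Re}t<0$, with at most a pole at $-1$. For $\operatorname{Re}t<-1$ in this strip, no continuation is involved.

In the overlapping strip $-1/4<\operatorname{Re}t<1$ we take $\kappa=2-t$ and obtain

$$
f\,\Sigma f=h^{-2t}\,\beta\,\Theta,\qquad \Theta=[\hat G\beta\,U(2,2-2t)](x,x). \tag{29}
$$

By (6), $\Theta$ is bounded in $x$ and holomorphic in this strip, apart from a possible pole at $t=0$. On the half-space with $\beta=1$, Eq. (21) says that $\Theta=c(t)$.

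To compare the two geometries, write

$$
\chi\hat G\beta U-\beta(0)\,\hat G_+U_+\chi=(\chi\hat G-\hat G_+\chi)\beta U+\hat G_+\chi\,[\beta-\beta(0)]\,U+\beta(0)\,\hat G_+(\chi U-U_+\chi). \tag{30}
$$

Duhamel's formula and (26) give

$$
h^{-\delta}(\chi U-U_+\chi)(\tau,\tau')=\frac12\int_{\tau'}^{\tau}U_+(\tau-\delta,s-\delta)\,h^{-\delta}\big[\chi\hat A(s)-\hat A_+(s)\chi\big]\,U(s,\tau')\,ds .
$$

Also, $h^{-\delta}\chi[\beta-\beta(0)]$ is bounded with all derivatives in the new metric. By (25), each term on the right of (30) is therefore $h^\delta$ times an admissible family of order $2t-2$. Taking coincidence values where $\chi=1$, we get

$$
\Theta=f'(0)\,c(t)+O(z^\delta),
$$

locally uniformly in $t\ne0$.

Inserted in (29), the main term integrates to $f'(0)^2c(t)/(1-2t)$ plus a function regular at $t=1/2$. The error term is integrable for $\operatorname{Re}t<(1+\delta)/2$. The second wall is treated in the same way, and $\delta$ may be taken arbitrarily close to $1/2$.

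> **Result 3.** For every $L>0$ and $M\ge0$, $S(t)$ is meromorphic for $-3/2<\operatorname{Re}t<3/4$. Apart from the divergence poles at $t=-1$ and $t=0$, its only singularity there is
> $$S(t)=-\frac{7}{32\pi^2\mu}\,\frac{f'(0)^2+f'(L)^2}{1-2t}+\text{regular}. \tag{31}$$
> For the normalized mode $f=\sqrt{2/L}\,\sin(n\pi z/L)$, the coefficient of $\kappa_0^k$ in the subtracted chain is therefore
> $$S_k=-\frac{7n^2}{8\mu L^3}\,2^kk!+O\big((3/2)^kk!\big). \tag{32}$$

The residue is a matrix element of $(\partial_n\phi)^2$ on the wall. This is the irrelevant surface operator associated with the extrapolation length [19], and it is not among the counterterms of the theory.

Equation (32) depends on $n$ and $L$ in the same way as the change of $(n\pi/L)^2$ under a small change of $L$. The ambiguity from this pole is thus equivalent to a displacement of the walls, of the order of the inverse Landau scale $\mu^{-1}e^{-1/(2\kappa_0)}$.

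## VIII. About the asymptotic approximations

The exact results show where the earlier calculations depart from the diagrams they approximate.

Replacing the link by $\ln(\ell^2+M^2)$, as in Refs. [7,9], omits the term $2M^2\ell^{-2}\ln\ell^2$ in (14). Powers of this term produce the multiple poles (13), which are present at all positive integers already at infinite size. Their leading coefficients do not involve the twist, so antiperiodic conditions cancel none of them.

Replacing $(p-\ell)^2$ by $p^2+\ell^2$ misses the vanishing of $\langle C^{(1)}_{2n}\rangle$. It creates a spurious pole at $t=1$ in the $p^4$ term.

High-temperature and strong-field expansions assume that the loop momentum is small compared with the external scale. By (6), the poles are fixed by the opposite limit. They cannot disappear at any finite temperature or field, and they cannot move.

Result 1 proves the conjecture of Ref. [6] on pole positions for all ring diagrams. That reference also expected the first pole to be independent of temperature. By (17), this holds for its leading coefficient but not for the lower ones.

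## IX. Conclusions

For bubble chains and rings, ultraviolet renormalons persist on every space of bounded geometry without boundary. Their positions follow from the parity of the symbols. Their leading coefficients follow from two top coefficients of the link, neither of which contains global information.

At a Dirichlet wall, part of the chain becomes a three-dimensional integral and half-integer poles appear. In a slab, the pole at $t=1/2$ dominates the large-order behavior for every width and mass. Twisting a periodic direction therefore leaves the pole positions unchanged, while closing it with Dirichlet walls does not.

Several questions remain open. We have not treated higher orders in $1/N$, or the coupling dependence that $\sigma$ acquires when the gap equation is solved. In the slab we have not continued beyond $\operatorname{Re}t=3/4$. Neumann walls need a different argument, because $\hat G$ then decays too slowly for the estimates of Sec. VII.
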